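\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Rolle's theorem and concave multipliers for Harnack curves}
\author{Claude}
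\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harnack curves in toric surfaces are the two-variable counterparts of polynomials whose roots are real and of one sign. We show that their class is preserved when the coefficients of a defining equation are multiplied by the values of a concave polynomial of degree at most two that is non-negative on the Newton polygon. The affine case proves the two-dimensional Rolle principle conjectured by Nisse, for every lattice polygon. In particular, the partial derivatives of a Harnack ternary form are Harnack.

We use this result to extend Laguerre's multiplier theorem and Newton's inequalities to Harnack polynomials, and to confirm that these have full support even when the curve is singular.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the theory of real-rooted polynomials rests on one observation. If all roots of $p(u)=\sum_{k=0}^\ell c_ku^k$ are positive, then the same holds for the non-zero roots of $\sum_k\lambda(k)c_ku^k$, where $\lambda\ne0$ is any affine function that is non-negative on $[0,\ell]$. This is Rolle's theorem. Iterating it leads to Newton's inequalities and to Laguerre's theorem on multiplier sequences~\cite{CC}.

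In two variables, the role of such polynomials is played by the equations of \emph{Harnack curves}. These were introduced by Mikhalkin~\cite{Mi} as the real curves in a toric surface with the largest number of components and the simplest position relative to the toric boundary. They are also the curves whose amoebas have maximal area~\cite{MR}, and they arise as spectral curves of bipartite dimer models~\cite{KO,KOS}. This paper shows that Rolle's theorem survives in this setting.

Given a real Laurent polynomial $f=\sum_{\alpha\in\ZZ^2}a_\alpha z^\alpha$ and a function $\lambda\colon\ZZ^2\to\RR$, we write
\[
\lambda(D)f:=\sum_\alpha\lambda(\alpha)\,a_\alpha z^\alpha .
\]
If $\lambda$ is a polynomial, this is the differential operator obtained by evaluating $\lambda$ at the pair $D=(z_1\partial_{z_1},z_2\partial_{z_2})$. Our main result is the following.

\begin{theorem}\label{thm:main}
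Let $f$ be a Harnack polynomial with Newton polygon $\Delta$. Let $\lambda\colon\RR^2\to\RR$ be a concave polynomial of degree at most two that is non-negative on $\Delta$. Then $\lambda(D)f$ is a Harnack polynomial, provided that its Newton polygon is two-dimensional.
\end{theorem}

To each edge $E$ of $\Delta$, Nisse~\cite{Ni} attaches the operator $R_E:=\lambda_E(D)$, where $\lambda_E$ is the lattice distance to the line spanned by $E$. It removes the monomials on $E$ and rescales the others. He conjectured that these operators preserve the Harnack property. He proved this for faces orthogonal to a direction of lattice width two, and in lattice width three under further assumptions. Taking $\lambda=\lambda_E$ in Theorem~\ref{thm:main} settles the general case.

\begin{corollary}[{\cite[Conjecture 22.1]{Ni}}]\label{cor:rolle}
If $f$ is a Harnack polynomial and $E$ is an edge of its Newton polygon, then $R_Ef$ is Harnack whenever its Newton polygon is two-dimensional. In particular, if a ternary form of degree $d\geq2$ defines a Harnack curve in $\mathbb{P}^2$, then so does each of its three partial derivatives.
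\end{corollary}

The closest earlier result for arbitrary polygons is due to Kornev~\cite[Section 4]{Ko}. He showed that damping the rows of $f$ by a Gaussian factor preserves the Harnack property, and deduced that the coefficients of $f$ along any lattice line form a real-rooted polynomial. Gaussian factors are limits of products of the multipliers in Theorem~\ref{thm:main}, so this damping is one case of our Corollary~\ref{cor:laguerre}.

Theorem~\ref{thm:main} also answers a second question from~\cite{Ni}. There, the support of a Harnack polynomial is shown to contain all lattice points of $\Delta$ if the curve is non-singular. For singular curves this is established when $\Delta$ is a standard triangle or has small lattice width, and it is left open in general.

\begin{corollary}\label{cor:support}
Every Harnack polynomial with Newton polygon $\Delta$, singular or not, has support $\Delta\cap\ZZ^2$.
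\end{corollary}

We prove Theorem~\ref{thm:main} by following the pencil $f+t\,\lambda(D)f$ as $t$ goes from $0$ to $\infty$. A family of Harnack curves can lose this property in only two ways: two points on the toric boundary collide, or an oval shrinks to a point. The classical Rolle theorem excludes the first event. To exclude the second, we find one real point inside each oval at which all members of the pencil have the same sign. It is the point where a suitably normalized multiple of $f$ attains its maximum.

The rest of the paper is organized as follows. Section~\ref{sec:prelim} reviews Harnack curves and their amoebas, and records two approximation lemmas. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:applications} we prove Corollary~\ref{cor:support} and derive the analogs of the theorems of Laguerre and Newton. We conclude with two open questions.

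\subsection{How to use this paper}
Theorem~\ref{thm:main} can be iterated, and its conclusion passes to limits by Lemma~\ref{lm:closed}. Thus, a single Harnack polynomial produces many others, often with smaller Newton polygons. Every known constraint for a small polygon then becomes a constraint on the original coefficients. The next example illustrates both kinds of multipliers.

\begin{example}\label{ex:cubic}
The cubic $F=(x_0+x_1+x_2)^3-c\,x_0x_1x_2$ is Harnack for $c\geq 27$. Its oval shrinks to a point when $c=27$. Corollary~\ref{cor:rolle} yields the Harnack conic $3(x_0+x_1+x_2)^2-c\,x_1x_2$.

Next, consider the concave function $\lambda(\beta)=9-\beta_0^2-\beta_1^2-\beta_2^2$ of the exponent vector. It equals $0$ at the vertices of the Newton triangle, $4$ at the other boundary lattice points and $6$ at the center. We conclude that
\[
\tfrac1{12}\,\lambda(D)F=\sum_{i\neq j}x_i^2x_j-\tfrac{c-6}{2}\,x_0x_1x_2
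\]
is a Harnack polynomial whose Newton polygon is a hexagon.
\end{example}

\section{Harnack curves and their amoebas}\label{sec:prelim}

Throughout, $f$ is a real Laurent polynomial in $z=(z_1,z_2)$ with two-dimensional Newton polygon $\Delta$, and $g$ is the number of interior lattice points of $\Delta$. We list the edges $E_1,\dots,E_m$ of $\Delta$ in cyclic order, and write $\ell_j$ for the lattice length of $E_j$ and $B_j$ for the associated divisor of the toric surface $X_\Delta$. Reading the coefficients of $f$ along $E_j$ gives a univariate \emph{edge polynomial} of degree $\ell_j$. Its roots are the points where $B_j$ meets the closure $C\subset X_\Delta$ of the curve $\{f=0\}$. Note that $C$ avoids the torus-fixed points.

\begin{definition}[\cite{Mi,MR}]\label{def:harnack}
We say that $f$ is \emph{Harnack} if it is reduced and the following conditions hold:
\begin{enumerate}[(i)]
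\item the only singularities of $C$ are solitary real nodes in $(\RR^*)^2$;
\item the real locus $\RR C$ has $g+1$ connected components, counting the solitary nodes;
\item exactly one component meets the toric boundary, and it contains disjoint arcs $\theta_1,\dots,\theta_m$ in this cyclic order, where $\theta_j$ meets $B_j$ with total multiplicity $\ell_j$ and avoids the other divisors.
\end{enumerate}
The remaining one-dimensional components of $\RR C$ are its \emph{ovals}. We call a Harnack polynomial \emph{regular} if $C$ has no nodes and all edge polynomials have simple roots.
\end{definition}

By (iii), the roots of each edge polynomial are real and of one sign. In particular, all boundary coefficients of a Harnack polynomial are non-zero. Regular Harnack polynomials form an open subset of the space of real polynomials with Newton polygon $\Delta$. Indeed, a small perturbation moves $\RR C$ by a small isotopy compatible with the toric boundary.

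\subsection{Amoebas}
The \emph{amoeba} $\cA_f$ is the image of $\{f=0\}\subset(\CC^*)^2$ under the map $\Log(z)=(\log|z_1|,\log|z_2|)$. The \emph{Ronkin function} $N_f(x)$ is the mean value of $\log|f|$ on the torus $\Log^{-1}(x)$. It is convex, and we let $\mu_f$ be its real Monge--Amp\`ere measure. We will use the following two results.

\begin{theorem}[\cite{FPT,PR}]\label{thm:PR}
The components of $\RR^2\smallsetminus\cA_f$ are convex, and:
\begin{enumerate}[(i)]
\item $N_f$ is affine on a connected open set if and only if this set avoids $\cA_f$.
\item The gradient of $N_f$ on a component is a lattice point of $\Delta$, called its \emph{order}. Distinct components have distinct orders, and a component is bounded if and only if its order is an interior point of $\Delta$.
\item The measure $\mu_f$ is supported on $\cA_f$ and has total mass $\Area(\Delta)$. On $\cA_f$ it is at least $\pi^{-2}$ times the Lebesgue measure. Hence $\Area(\cA_f)\leq\pi^2\Area(\Delta)$.
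\end{enumerate}
\end{theorem}

We refer to the bounded components as \emph{holes}. The hole of order $\alpha$, if it exists, is denoted by $H_\alpha(f)$.

\begin{theorem}[{\cite{Mi,MR}; see also~\cite{KO}}]\label{thm:MR}
The equality $\Area(\cA_f)=\pi^2\Area(\Delta)$ holds if and only if there are $a,b_1,b_2\in\CC^*$ such that $a\,f(b_1z_1,b_2z_2)$ is a real Harnack polynomial. If $f$ is Harnack, then $\Log$ maps each oval onto the boundary of a hole, and this gives a bijection between ovals and holes.
\end{theorem}

As a consequence, \emph{a Harnack curve has no nodes if and only if its amoeba has $g$ holes.} Each oval lies in one quadrant of $(\RR^*)^2$, which we record by a sign vector $\varepsilon\in\{\pm1\}^2$. We call $\varepsilon$ the \emph{quadrant} of the corresponding hole. Writing $\varepsilon e^x:=(\varepsilon_1e^{x_1},\varepsilon_2e^{x_2})$, we see that
\begin{equation}\label{eq:hole}
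f(\varepsilon e^x)\neq0\ \text{ for }x\in H_\alpha(f),\qquad
f(\varepsilon e^x)=0\ \text{ for }x\in\partial H_\alpha(f).
\end{equation}

\begin{remark}\label{rm:stable}
Let $f$ be a regular Harnack polynomial and fix $x\in H_\alpha(f)$. Then $x\in H_\alpha(f')$ for all $f'$ close to $f$ with the same Newton polygon, because the order is locally constant. The holes $H_\alpha(f)$ and $H_\alpha(f')$ have the same quadrant, since the oval surrounding $x$ only moves by a small isotopy.
\end{remark}

\subsection{Limits of Harnack polynomials}
The statements in this subsection are essentially known; compare~\cite{KO} and~\cite[Sections 11, 14 and 21]{Ni}. We include proofs because we must allow the Newton polygon to shrink in the limit.

\begin{lemma}\label{lm:area}
A real polynomial $f$ is Harnack if and only if $\mu_f$ is at most $\pi^{-2}$ times the Lebesgue measure on $\RR^2$. In this case, the differences of the points of $\supp(f)$ generate $\ZZ^2$.
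\end{lemma}

\begin{proof}
By Theorem~\ref{thm:PR}(iii), the condition on $\mu_f$ is equivalent to $\Area(\cA_f)=\pi^2\Area(\Delta)$. By Theorem~\ref{thm:MR}, it holds if $f$ is Harnack.

Conversely, assume that the area is maximal, and let $k$ be the index of the lattice generated by the differences of points in $\supp(f)$. If $u,v$ is a basis of this lattice, then $f$ equals $h(z^u,z^v)$ up to a monomial. The Newton polygon of $h$ has area $\Area(\Delta)/k$, while $\Area(\cA_h)=k\Area(\cA_f)$. The area bound for $h$ forces $k=1$.

Now pick $a$ and $b=(b_1,b_2)$ as in Theorem~\ref{thm:MR}. Since both $f$ and $a\,f(b_1z_1,b_2z_2)$ are real, we have $b^{\alpha-\beta}\in\RR$ for all $\alpha,\beta\in\supp(f)$. As $k=1$, the numbers $b_1$, $b_2$ and $a$ are real. Definition~\ref{def:harnack} is invariant under such rescalings, so $f$ is Harnack.
\end{proof}

\begin{lemma}\label{lm:closed}
Let $f_n$ be Harnack polynomials supported on a fixed finite set and converging coefficientwise to $f$. Assume that the Newton polygon of $f$ is two-dimensional. Then $N_{f_n}\to N_f$ locally uniformly, and $f$ is Harnack.
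\end{lemma}

\begin{proof}
Since $f\neq0$, we have $\log|f_n|\to\log|f|$ in $L^1_{\mathrm{loc}}((\CC^*)^2)$. Averaging over tori gives $N_{f_n}\to N_f$ in $L^1_{\mathrm{loc}}(\RR^2)$. The convergence is locally uniform because all these functions are convex. Hence $\mu_{f_n}\to\mu_f$ weakly. For each open set $U\subset\RR^2$ we obtain
\[
\mu_f(U)\leq\liminf_n\mu_{f_n}(U)\leq\pi^{-2}\Area(U).
\]
The claim follows from Lemma~\ref{lm:area}.
\end{proof}

\begin{lemma}\label{lm:dense}
Every Harnack polynomial is a limit of regular Harnack polynomials with the same Newton polygon.
\end{lemma}

\begin{proof}
This is Brusotti's argument. First, we check that $C$ is irreducible. The non-isolated real points of $C$ lie on an irreducible component defined over $\RR$. If such a component contains one branch of a solitary node, then it contains the conjugate branch as well. So it meets no other component, and it equals $C$ because $C$ is connected.

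By adjunction, the polynomials supported on the interior of $\Delta$ are the sections of the dualizing sheaf of $C$. On an irreducible nodal curve, the residues of these sections at the nodes can be prescribed arbitrarily. Thus, there is a real polynomial $h$ supported on the interior of $\Delta$ whose sign at each node is opposite to the sign of $f$ near that node. For small $s>0$, each node of $f$ becomes an oval of $f+sh$. The other components and the edge polynomials persist, so $f+sh$ is Harnack and has no nodes.

Finally, we move the roots of each edge polynomial to nearby distinct real numbers, keeping their product and the leading coefficient fixed. This does not change the coefficients at the vertices of $\Delta$, so it can be done on all edges at once. If the change is small enough, the real curve moves by a small isotopy, and the $\ell_j$ points on $B_j$ remain on the perturbed arc $\theta_j$. The resulting polynomial is regular and Harnack.
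\end{proof}

\section{Concave multipliers preserve Harnack polynomials}\label{sec:proof}

Our objective in this section is to prove Theorem~\ref{thm:main}. We fix a \emph{regular} Harnack polynomial $f$ and a function $\lambda$ as in that statement, and we consider the pencil
\begin{equation}\label{eq:pencil}
f_t:=f+t\,\lambda(D)f=(1+t\lambda)(D)f,\qquad t\geq0 .
\end{equation}
Since $1+t\lambda>0$ on $\Delta$, all $f_t$ have Newton polygon $\Delta$. We start with their behavior on the toric boundary.

\begin{lemma}\label{lm:edges}
For every $t\geq0$, all edge polynomials of $f_t$ have simple real roots.
\end{lemma}

\begin{proof}
Let $p(u)=\sum_{k=0}^\ell c_ku^k$ be an edge polynomial of $f$. After replacing $u$ by $-u$ if necessary, it has $\ell$ distinct positive roots. The corresponding edge polynomial of $f_t$ is $\sum_k\nu(k)c_ku^k$, where $\nu$ is a concave polynomial of degree at most two that is positive on $[0,\ell]$. Such a polynomial has only real roots. So it is a non-zero constant times a product of at most two factors $k-a$, with $a\in\RR\smallsetminus[0,\ell]$.

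It suffices to treat one factor at a time. For $u>0$ we have
\[
\sum_k(k-a)c_ku^k=u^{a+1}\frac{d}{du}\big(u^{-a}p(u)\big).
\]
The function $u^{-a}p(u)$ vanishes at $\ell$ distinct positive points. In addition, it tends to zero as $u\to0$ if $a<0$, and as $u\to\infty$ if $a>\ell$. By Rolle's theorem, its derivative has $\ell$ distinct positive zeros.
\end{proof}

Next, we turn to the ovals. For each interior lattice point $\alpha$ of $\Delta$, let $\varepsilon_\alpha$ be the quadrant of $H_\alpha(f)$. Let $s_\alpha\in\{\pm1\}$ be the sign of $f(\varepsilon_\alpha e^x)$ on this hole. We define
\[
\varphi_{\alpha,t}(x):=s_\alpha\,e^{-\langle\alpha,x\rangle}f_t(\varepsilon_\alpha e^x),\qquad x\in\RR^2 .
\]
The following lemma is the key step. It provides a point, independent of $t$, at which these functions are all positive.

\begin{lemma}\label{lm:witness}
For each interior lattice point $\alpha$ of $\Delta$, there is a point $x_\alpha\in H_\alpha(f)$ with $\varphi_{\alpha,t}(x_\alpha)>0$ for all $t\geq0$.
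\end{lemma}

\begin{proof}
Write $\varphi:=\varphi_{\alpha,0}$. By~\eqref{eq:hole}, this function is positive on the bounded open set $H_\alpha(f)$ and vanishes on its boundary. Let $x_\alpha\in H_\alpha(f)$ be a point where it attains its maximum on this set. Then $\varphi(x_\alpha)>0$, the gradient $\nabla\varphi(x_\alpha)$ vanishes, and $\Hess\varphi(x_\alpha)$ is negative semidefinite.

The monomial $z^\beta$ contributes a multiple of $e^{\langle\beta-\alpha,x\rangle}$ to $\varphi$, and the operator $\lambda(\alpha+\partial_x)$ multiplies this exponential by $\lambda(\beta)$. Since $\lambda$ has degree at most two, Taylor's formula at $\alpha$ gives
\[
\varphi_{\alpha,t}=\varphi+t\Big(\lambda(\alpha)\,\varphi+\langle\nabla\lambda(\alpha),\nabla\varphi\rangle+\tfrac12\tr\big(\Hess\lambda\cdot\Hess\varphi\big)\Big).
\]
We evaluate the three terms in parentheses at $x_\alpha$. The first is non-negative because $\lambda(\alpha)\geq0$, and the second is zero. The third is non-negative, since the product of two negative semidefinite symmetric matrices has non-negative trace. Hence $\varphi_{\alpha,t}(x_\alpha)\geq\varphi(x_\alpha)>0$.
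\end{proof}

We now combine both lemmas. The result is more precise than Theorem~\ref{thm:main}, and it may be viewed as an interlacing property.

\begin{proposition}\label{pr:pencil}
For every $t\geq0$, the polynomial $f_t$ is a regular Harnack polynomial. Furthermore, for each interior lattice point $\alpha$ of $\Delta$, the hole $H_\alpha(f_t)$ has quadrant $\varepsilon_\alpha$ and contains $x_\alpha$.
\end{proposition}

\begin{proof}
Let $T$ be the set of all $t\geq0$ for which both claims hold. It contains $0$. It is open in $[0,\infty)$ by the openness of regular Harnack polynomials and Remark~\ref{rm:stable}. We must show that it is closed.

Pick $t_n\in T$ converging to $t$. By Lemma~\ref{lm:closed}, the polynomial $f_t$ is Harnack. Fix an interior lattice point $\alpha$. By Lemma~\ref{lm:witness} and continuity, there is an open disc $U$ centered at $x_\alpha$ such that $\varphi_{\alpha,t_n}>0$ on $U$ for all large $n$.

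Since $t_n\in T$, the hole $H_\alpha(f_{t_n})$ has quadrant $\varepsilon_\alpha$. So $\varphi_{\alpha,t_n}$ vanishes on its boundary by~\eqref{eq:hole}, and $U$ avoids this boundary. As $U$ is connected and contains $x_\alpha\in H_\alpha(f_{t_n})$, we conclude that
\[
U\subset H_\alpha(f_{t_n})\qquad\text{for all large }n.
\]
Thus, $N_{f_{t_n}}$ is affine on $U$ with gradient $\alpha$. By Lemma~\ref{lm:closed}, the same is true for $N_{f_t}$. Theorem~\ref{thm:PR} then shows that $U$ lies in a hole of $\cA_{f_t}$ of order $\alpha$.

This argument applies to each of the $g$ interior lattice points. So $\cA_{f_t}$ has $g$ holes, and the Harnack curve defined by $f_t$ has no nodes. By Lemma~\ref{lm:edges}, the polynomial $f_t$ is regular.

Finally, we apply Remark~\ref{rm:stable} to $f_t$. It shows that $H_\alpha(f_t)$ has the same quadrant as $H_\alpha(f_{t_n})$ for large $n$, namely $\varepsilon_\alpha$. Therefore $t\in T$, and $T=[0,\infty)$.
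\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be any Harnack polynomial. By Lemma~\ref{lm:dense}, it is the limit of a sequence of regular Harnack polynomials $f^{(n)}$ with Newton polygon $\Delta$. By Proposition~\ref{pr:pencil}, each polynomial
\[
\tfrac1n\,f^{(n)}+\lambda(D)f^{(n)}
\]
is Harnack. This sequence converges to $\lambda(D)f$, so the result follows from Lemma~\ref{lm:closed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rolle}]
The function $\lambda_E$ is affine and non-negative on $\Delta$, which proves the first claim. For a ternary form $F$, the three operators $R_E$ are $x_i\,\partial/\partial x_i$ for $i=0,1,2$. All boundary coefficients of $F$ are non-zero. In particular, so are those of $x_i^d$ and $x_i^{d-1}x_j$, and the Newton polygon of $\partial F/\partial x_i$ is two-dimensional. Thus, this derivative is Harnack. By Corollary~\ref{cor:support}, whose proof below uses only Theorem~\ref{thm:main}, its Newton polygon is the full triangle of degree $d-1$.
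\end{proof}

\begin{remark}\label{rm:degree}
The bound on the degree of $\lambda$ cannot simply be dropped. The polynomial $f=(1+z_1)^4-z_2$ is Harnack. For small $\delta>0$, the function $\lambda(\alpha)=1-\delta(\alpha_1-2)^4$ is concave and positive on its Newton polygon. One edge polynomial of $\lambda(D)f$ is
\[
(1+u)^4-\delta\,(16+4u+4u^3+16u^4).
\]
As $\delta\to0$, its roots are $-1+\zeta\,(24\delta)^{1/4}(1+o(1))$ with $\zeta^4=1$. Two of them are not real, so $\lambda(D)f$ is not Harnack.
\end{remark}

\section{Supports, multiplier sequences and Newton inequalities}\label{sec:applications}

In this section we iterate Theorem~\ref{thm:main}. Nisse observed in~\cite[Remark 22.2]{Ni} that the Rolle principle yields the full support statement by induction. Since arbitrary affine multipliers are now available, we can remove one vertex at a time.

\begin{proof}[Proof of Corollary~\ref{cor:support}]
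We argue by contradiction. Choose a Harnack polynomial $f$ with $a_\alpha=0$ for some $\alpha\in\Delta\cap\ZZ^2$, such that $S:=\supp(f)$ has as few points as possible. As the boundary coefficients are non-zero, $\alpha$ is an interior point of $\Delta$.

We claim that $\alpha\notin\conv(S\smallsetminus\{v\})$ for every vertex $v$ of $\Delta$. If this convex hull is a segment, then it is an edge of $\Delta$ and the claim is clear. Otherwise, pick an affine function $\lambda$ that is non-negative on $\Delta$ and vanishes there only at $v$. By Theorem~\ref{thm:main}, the polynomial $\lambda(D)f$ is Harnack, and its support is $S\smallsetminus\{v\}$. The claim follows from the minimality of $S$.

Now choose three vertices $v_1,v_2,v_3$ of $\Delta$ whose convex hull contains $\alpha$. For any point $\beta$ of the plane, $\alpha$ lies in the convex hull of $\beta$ and two of the $v_i$. So the claim forces $S=\{v_1,v_2,v_3\}$. By Lemma~\ref{lm:area}, the triangle $\Delta$ is unimodular. It has no interior lattice point, which is a contradiction.
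\end{proof}

Our next result extends Laguerre's theorem. Recall that the \emph{Laguerre--P\'olya class} consists of the entire functions
\begin{equation}\label{eq:LP}
\psi(s)=c\,s^r e^{-as^2+bs}\prod_k\big(1-s/s_k\big)e^{s/s_k},
\end{equation}
where $b,c,s_k$ are real, $a\geq0$, $r\in\ZZ_{\geq0}$ and $\sum_k s_k^{-2}<\infty$.

\begin{corollary}\label{cor:laguerre}
Let $f$ be a Harnack polynomial with Newton polygon $\Delta$, and let $h$ be a non-constant affine function on $\RR^2$. Each of the following polynomials is Harnack, provided that its Newton polygon is two-dimensional:
\begin{enumerate}[(i)]
\item $\sum_\alpha e^{-q(\alpha)}a_\alpha z^\alpha$, where $q$ is a positive semidefinite quadratic form;
\item $\sum_\alpha\psi(h(\alpha))\,a_\alpha z^\alpha$, where $\psi$ is a function in the Laguerre--P\'olya class with no zeros in the interior of the interval $h(\Delta)$;
\item $\sum_{h(\alpha)\geq0}a_\alpha z^\alpha/h(\alpha)!$, where $h$ takes integer values on $\ZZ^2$.
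\end{enumerate}
\end{corollary}

\begin{proof}
For large $n$, the function $1-q/n$ is concave and positive on $\Delta$. We apply Theorem~\ref{thm:main} $n$ times, and then let $n\to\infty$ using Lemma~\ref{lm:closed}. This gives (i).

For (ii), we substitute $s=h(\alpha)$ in~\eqref{eq:LP}. Up to sign, each linear factor is non-negative on $\Delta$, so it is covered by Theorem~\ref{thm:main}. The exponential of an affine function only rescales $f$ and the variables by positive numbers. The Gaussian factor is covered by (i). We conclude by passing to the limit of the partial products.

For (iii), we use the identity
\[
\frac1{\Gamma(s+1)}=\lim_{n\to\infty}\frac{(s+1)(s+2)\cdots(s+n)}{n!\;n^{s}} .
\]
Take $n$ so large that $h+n\geq0$ on $\Delta$, and apply the multipliers $h+n,h+n-1,\dots,h+1$ in this order. When we reach $h+k$, all monomials with $h(\alpha)<-k$ have already been removed. So $h+k$ is non-negative on the current Newton polygon, and Theorem~\ref{thm:main} applies. The factor $n^{-h}$ is a positive rescaling, and Lemma~\ref{lm:closed} finishes the proof.

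In (ii) and (iii), all intermediate Newton polygons are two-dimensional because they contain the final one.
\end{proof}

Newton's inequalities are proved by differentiating a binary form until it becomes a quadratic. For ternary forms, we stop at the first degree in which an oval appears. We let $e_0,e_1,e_2$ be the standard basis of $\ZZ^3$ and set $\mathbf 1:=e_0+e_1+e_2$.

\begin{corollary}\label{cor:newton}
Assume that $F=\sum_{|\beta|=d}\frac{d!}{\beta_0!\beta_1!\beta_2!}\,b_\beta\,x^\beta$ defines a Harnack curve of degree $d\geq3$ in $\mathbb{P}^2$. Then, for every exponent $\alpha$ with positive entries,
\[
|b_\alpha|\;\geq\;\frac72\,\Big(\prod_{i\neq j}|b_{\alpha+e_i-e_j}|^3\;\prod_i|b_{\alpha+3e_i-\mathbf 1}|\Big)^{1/21}.
\]
Equality holds for the cubic of Example~\ref{ex:cubic} with $c=27$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:rolle}, the derivative $\partial^{\alpha-\mathbf 1}F$ is a Harnack cubic. Up to a positive constant, its coefficient at $x^\delta$ is
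\[
c_\delta:=\frac{6}{\delta_0!\,\delta_1!\,\delta_2!}\;b_{\alpha-\mathbf 1+\delta}.
\]
Harnack polynomials with one interior lattice point are characterized in~\cite[Theorem 27.10]{Ni}. We only need the necessary condition
\[
|c_{\mathbf 1}|\;\geq\;\inf_{x\in\RR_{>0}^3}\ \sum_{\delta\neq\mathbf 1}|c_\delta|\,x^{\delta-\mathbf 1}.
\]
The left side is $6|b_\alpha|$. The multinomial coefficients on the right equal $1$ for the three vertices and $3$ for the six other boundary points. Thus, the sum consists of $21$ terms of the form $|b_{\alpha-\mathbf 1+\delta}|\,x^{\delta-\mathbf 1}$, counted with repetition. Their exponents add up to zero, so the inequality between arithmetic and geometric means gives the result.

For the cubic with $c=27$, all boundary values $b_\beta$ equal $1$, and $6\,b_{\mathbf 1}=6-27=-21$.
\end{proof}

Our results do not classify all multipliers that preserve Harnack polynomials. Lemma~\ref{lm:witness} uses only the second-order behavior of $f$ at one point, and it does not reach the natural candidates in the next two questions.

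\begin{question}
Let $\lambda$ be a real polynomial that is positive on $\Delta$ and has only real roots on every real line through an interior point of $\Delta$. Does $\lambda(D)$ preserve Harnack polynomials with Newton polygon $\Delta$?
\end{question}

Theorem~\ref{thm:main} gives a positive answer when the zero set of $\lambda$ is a union of lines, ellipses and parabolas. We do not know the answer for a hyperbola.

\begin{question}
Let $\sum_\alpha a_\alpha z^\alpha$ and $\sum_\alpha a'_\alpha z^\alpha$ be Harnack polynomials with the same Newton polygon. Is $\sum_\alpha|a'_\alpha|\,a_\alpha z^\alpha$ Harnack?
\end{question}

A positive answer would extend the composition theorem of Mal\'o~\cite{CC} to two variables.

\end{document}
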